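\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\mathsf{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Large deviations of all orders]{Large deviations of all orders for point processes based on heavy-tailed linear sequences}
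\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hult and Samorodnitsky found the first order large deviations for the point process of a linear sequence with stationary random coefficients and regularly varying noise. We determine the large deviations of all orders, at thresholds $\gamma_n$ with $nP(|Z|>\gamma_n)\to0$. In contrast to the independent case, the orders are indexed by two integers: $m$ large noise variables that form $c$ freely located clusters have probability of order $n^cP(|Z|>\gamma_n)^m$. The coefficients need not be ergodic, and the order of the moment imposed on them cannot be lowered. Necessary and sufficient conditions are obtained at first order for general coefficients, and at all orders for monotone moving averages and polynomial thresholds. Applications include logarithmic asymptotics with an explicit rate function and the hidden regular variation of infinite moving averages, which was left open by Resnick and Roy.
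\end{abstract}

\maketitle

\section{Introduction}

A rare event for a heavy-tailed time series is typically caused by one large shock, which the dynamics spreads out into a cluster of large observations. Many events of interest in insurance or queueing cannot arise in this way. They require several clusters, or a cluster whose shape is not the response to any single shock. For such events a first order theorem gives only the limit zero. In this paper we find their exact asymptotics, at the level of point processes.

We consider the $d$-dimensional sequence
\begin{equation}\label{x}
X_k=\sum_{j\in\Z}A_{k,j}Z_{k-j},\qquad k\in\Z .
\end{equation}
The noise variables $Z_j$ are independent copies of a vector $Z$ in $\R^{d'}$. The $A_{k,j}$ are random $d\times d'$ matrices, jointly independent of the noise, and the rows $(A_{k,j})_{j\in\Z}$ form a stationary sequence in $k$. Moving averages, solutions of stochastic recurrence equations and stochastic volatility models are of this form.

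For a closed subset $\bC$ of a metric space $\mathbf S$, let $\bM(\mathbf S\setminus\bC)$ be the set of Borel measures on $\mathbf S\setminus\bC$ that are finite on sets at positive distance from $\bC$. Convergence $\nu_n\to\nu$ means that $\nu_n(f)\to\nu(f)$ for every bounded continuous $f$ that vanishes within some positive distance of $\bC$; see \citet{HL06} and \citet{LRR14}. It implies the usual portmanteau bounds for sets at positive distance from $\bC$. Throughout, $Z$ is regularly varying with index $\alpha>0$: with $\bar F(u)=P(|Z|>u)$,
\begin{equation}\label{rv}
\bar F(u)^{-1}P(u^{-1}Z\in\cdot\,)\to\mu\quad\text{in }\bM(\R^{d'}\setminus\{0\}),
\end{equation}
where $\mu$ is homogeneous of order $-\alpha$. The thresholds $\gamma_n$ always satisfy
\begin{equation}\label{gamma}
np_n\to0,\qquad p_n=\bar F(\gamma_n),
\end{equation}
which says only that an exceedance among $Z_1,\dots,Z_n$ is rare.

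\citet[Theorem 4.1]{HS10} studied the point process $N_n^q$ that records, at time $k/n$, the vector $\gamma_n^{-1}(X_k,\dots,X_{k-q})$. They proved that $(np_n)^{-1}P(N_n^q\in\cdot\,)$ converges away from the null measure. They assumed moment conditions on the coefficients and growth conditions on $\gamma_n$, such as $\gamma_n/\sqrt{n\log n}\to\infty$ when $\alpha>2$. \citet{FR16} carried this over to stable random fields. The tail process of \citet{BS09} has since led to first order theorems for general regularly varying sequences under anticlustering conditions, with thresholds as in \eqref{gamma} and with entire clusters recorded; see \citet{MW16}, \citet{BPS18}, \citet{KS20}, \citet{BMW23} and \citet{FFMT26}.

Higher orders are obtained by removing from the state space the configurations that fewer jumps can produce. This idea is due to \citet{LRR14} for independent variables and L\'evy processes. It was developed by \citet{RBZ19} for sample paths and by \citet{DTW22} for point processes with independent marks; see also \citet{BW25} for sums over Poisson cluster processes. \citet{RR14} treated finite moving averages in the product topology, where the time window does not grow, and left open the case of infinite order.

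Our main result, Theorem \ref{mt}, gives the large deviations of $N_n^q$ of all orders, for $0\le q\le\infty$. Its first order case contains the theorem of \citet{HS10}. Beyond first order, counting the large jumps does not determine the rate, as we explain in Section \ref{sec:why}. In Section \ref{sec:nec} we show that the order of our moment condition is the best possible for general stationary coefficients, and we give necessary and sufficient conditions in two settings. We do not claim that the decay conditions of Theorem \ref{mt} are necessary for arbitrary coefficients. Section \ref{sec:app} contains applications.

\section{Moment conditions and the small terms}

Except in Lemma \ref{l:local} and Theorem \ref{t:first}, which do not need it, we assume that $EZ=0$ if $\alpha>1$. Let $0<\vep<\alpha$ be so small that $[\alpha-\vep,\alpha+\vep]\setminus\{\alpha\}$ contains neither $1$ nor $2$. Put $\varphi(x)=\max(x^{\alpha-\vep},x^{\alpha+\vep})$, $s=\min(\alpha-\vep,2)$, and
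\[
V=\begin{cases}
\sum_j\varphi(\|A_{0,j}\|),&\alpha\in(0,1)\cup(1,2),\\[2pt]
1+\big(\sum_j\|A_{0,j}\|^{s}\big)^{(\alpha+\vep)/s},&\alpha\in\{1\}\cup[2,\infty),
\end{cases}
\]
where $\|\cdot\|$ is the operator norm. In both cases $\sum_j\varphi(\|A_{0,j}\|)\le2V$. The conditions of \citet{HS08,HS10} say exactly that $EV<\infty$ for some $\vep$. We will use $EV^M<\infty$ for integers $M\ge1$. This condition is preserved when $\vep$ is decreased.

The letter $C$ denotes a finite constant that may change from line to line. Potter's bounds \citep[Theorem 1.5.6]{BGT87} give
\begin{equation}\label{potter}
u^{-\alpha-\vep}\le C\bar F(u),\qquad P(x|Z|>u)\le C\bar F(u)\varphi(x),\qquad u\ge1,\ x\ge0 .
\end{equation}
(For $x>u$ the second bound follows from the first.) Also $\varphi(xy)\le\varphi(x)\varphi(y)$.

\begin{lem}\label{l:small}
Suppose that $EV^M<\infty$. Then \eqref{x} converges a.s.\ and $P(|X_0|>u)=O(\bar F(u))$. For every $\eta>0$ and all sufficiently small $\delta>0$,
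\begin{equation}\label{small}
P\Big(\Big|\sum_jA_{0,j}Z_{-j}\one\{\|A_{0,j}\||Z_{-j}|\le\delta u\}\Big|>\eta u\Big)=o\big(\bar F(u)^M\big),\quad u\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta\le1\le u$ and condition on the coefficients. Let $\xi_j$ be the $j$th term in \eqref{small} divided by $u$, let $Y_j=\|A_{0,j}\||Z_{-j}|/u$, and put $v=\sum_j(E|\xi_j|^2+|E\xi_j|)$. We have $E|\xi_j|^2\le E[Y_j^2;Y_j\le\delta]$. Moreover, $|E\xi_j|$ is at most $E[Y_j;Y_j\le\delta]$ if $\alpha\le1$, and at most $E[Y_j;Y_j>\delta]$ if $\alpha>1$.

If $\alpha\in(0,1)\cup(1,2)$, integration of $P(Y_j>x)\le C\bar F(u)\varphi(\|A_{0,j}\|)\varphi(1/x)$ yields $v\le C_\delta\bar F(u)V$. For the other values of $\alpha$ the truncated moments above are at most $C_\delta EY_j^s$, so that
\[
v\le C_\delta u^{-s}\sum_j\|A_{0,j}\|^s\le C_\delta(\bar F(u)V)^{s/(\alpha+\vep)}.
\]
Thus always $v\le C_\delta(\bar F(u)V)^\chi$, with $\chi>0$ independent of $\delta$. In addition, $\sum_jP(Y_j>\delta)\le C_\delta\bar F(u)V$. The three series theorem shows that \eqref{x} converges.

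By the inequality of \citet{B62}, a sum of independent centered real variables, bounded by $b$ and with total variance at most $v$, exceeds $x$ with probability at most $(ev/(bx))^{x/b}$. If $v\le\eta/2$, we apply this to the coordinates of $\pm(\xi_j-E\xi_j)$, with $b=2\delta$ and $x=\eta/(2d)$. Otherwise we use the bound $1$. The conditional probability of the event in \eqref{small} is therefore at most
\[
C\min(1,v)^{\eta/(4d\delta)}\le C\min(1,\bar F(u)V)^{M+1}\le C\bar F(u)^MV^M\min(1,\bar F(u)V),
\]
provided that $\chi\eta/(4d\delta)\ge M+1$. Dominated convergence gives \eqref{small}. Together with the bound on $\sum_jP(Y_j>\delta)$, it gives the bound on the tail of $X_0$.
\end{proof}

It is convenient to write $\bA_{k,i}=A_{k,k-i}$, so that $X_k=\sum_i\bA_{k,i}Z_i$. The $i$th column of the array $\bA$ is the response of the sequence to $Z_i$. Put
\[
\bar A_{i,j}=\sup_{k:|k-i|\ge j}\|\bA_{k,i}\|,\qquad \psi_M(j)=\big(E\varphi(\bar A_{0,j})^M\big)^{1/M},\qquad j\ge0 .
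\]
By stationarity,
\begin{equation}\label{col}
\psi_M(j)^M\le\sum_{|l|\ge j}E\varphi(\|A_{0,l}\|)^M\le2^MEV^M .
\end{equation}
In particular, if $EV<\infty$, then all columns tend to zero a.s.

\section{Why is it not enough to count the large jumps?}\label{sec:why}

This section is informal, and the proofs do not rely on it.

\subsection{Independent variables}
Among $Z_1,\dots,Z_n$ there are $m$ values of order $\gamma_n$ with probability of order $(np_n)^m$. Two of them may be neighbors, but this is less likely by a factor $1/n$, and it produces no new collection of values. One therefore obtains a single sequence of limit theorems, with rates $(np_n)^m$, as in \citet{DTW22}.

\subsection{A moving average with three terms}
Let
\begin{equation}\label{ma3}
X_k=\tfrac12Z_{k+1}+Z_k+\tfrac12Z_{k-1},
\end{equation}
where $Z$ is bounded below. A jump of size $z\gamma_n$ creates the cluster $(z/2,z,z/2)$. Fix $1<b<2$, and ask for three observations above $\gamma_n$ and none above $b\gamma_n$. An isolated jump supplies at most one of them, so three isolated jumps are needed, and the probability is of order $n^3p_n^3$. However, two jumps at distance two create the cluster
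\[
\big(z/2,\ z,\ (z+z')/2,\ z',\ z'/2\big),
\]
which can supply all three. This has probability of order $np_n^2$. Either mechanism can dominate, according as $n^2p_n$ is large or small. A related competition, between one and two clusters, was found by \citet{CK23} for moments of cluster lengths.

The ends of the window matter as well. A jump at time $0$ creates the single observed value $z/2$. Its probability is of order $p_n$, and it is more likely than two separate clusters if $n^2p_n\to0$.

Thus each coincidence, of a jump with another jump or with an end of the window, costs a factor $1/n$ and creates new shapes. With $m$ jumps and $h$ coincidences there remain $m-h$ freely located clusters, and the rate should be
\[
w_n^{m,h}=n^{m-h}p_n^m .
\]
Finally, distant clusters need not be independent, because they see the same ergodic component of the coefficients. This effect is invisible at first order. Higher moments of a shared volatility enter in a similar way in \citet{H26}.

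\section{Large deviations of all orders: the main result}\label{sec:main}

Fix $0\le q\le\infty$. A mark is a sequence $x=(x_0,x_1,\dots)$ of $q+1$ vectors in $\R^d$, and its size is $|x|_*=\sup_l\min(|x_l|,1/l)$, where $1/0=\infty$. The metric $|x-x'|_*$ induces the product topology. Let $\N$ be the set of point measures on $[0,1]\times\{x\ne0\}$ that have finitely many points of size greater than $r$, for each $r>0$. Points with mark zero are always discarded. For $y=(y_k)_{k\in\Z}$ let $y_{[k]}$ be the mark $(y_k,y_{k-1},\dots)$, and put
\[
N_n=N_n^q=\sum_{k=1}^n\delta_{(k/n,\,\gamma_n^{-1}X_{[k]})}.
\]

We equip $\N$ with the bottleneck distance, as used for persistence diagrams by \citet{CEH07}. Thus $\db(\xi,\xi')$ is the infimum of those $r$ for which there is a partial one-to-one matching of the points of $\xi$ and $\xi'$ such that matched points $(t,x)$, $(t',x')$ satisfy $\max(|t-t'|,|x-x'|_*)\le r$, and unmatched points have size at most $r$. This makes $\N$ a separable metric space. For $q<\infty$, convergence in $\db$ implies vague convergence. The null measure is denoted by $0$.

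Next we describe the coefficients seen from distant times. Let $\mathbf c_0$ denote the two-sided sequences, of vectors or of matrices, that tend to zero, with the supremum norm. Let $\cA$ be the Polish space of arrays $a=(a_{k,i})$ with all columns in $\mathbf c_0$, with the topology of columnwise convergence. When $\bA\in\cA$ a.s., its law is invariant under the shift $(\tau a)_{k,i}=a_{k+1,i+1}$. Let $\cI$ be the $\sigma$-field of invariant events of $\bA$, and define a probability measure on $\cA^r$ by
\[
\Pi_r(B_1\times\dots\times B_r)=E\prod_{l=1}^rP(\bA\in B_l\mid\cI).
\]
When both ends of the window are involved we will need
\begin{equation}\label{mix}
E\big[g(\bA)g'(\tau^n\bA)\big]\to E\big[E(g(\bA)\mid\cI)\,E(g'(\bA)\mid\cI)\big]
\end{equation}
for all bounded measurable $g,g'$. This holds for mixing coefficients, and for random coefficients that do not depend on $k$. Its only purpose is to identify the joint limit of the coefficients seen from times $0$ and $n$, which need not exist for periodic coefficients.

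A \emph{type} is a pair of integers $(m,h)$ with $0\le h\le m$. Types are ordered coordinatewise, and we write $c=m-h$. Let $\Delta_c=\{t:0\le t_1\le\dots\le t_c\le1\}$; for $c=0$ this is one point, with Lebesgue measure one. For $y^0,\dots,y^{c+1}\in\mathbf c_0$ and $t\in\Delta_c$ put
\[
T(y,t)=\sum_{k\ge1}\delta_{(0,\,y^0_{[k]})}+\sum_{l=1}^c\sum_{k\in\Z}\delta_{(t_l,\,y^l_{[k]})}+\sum_{k\le0}\delta_{(1,\,y^{c+1}_{[k]})} .
\]
This measure consists of $c$ complete clusters and a truncated cluster at each end. Matching points with equal labels shows that $T$ is continuous.

A \emph{pattern} of type $(m,h)$ is a list $\bI=(I_0,\dots,I_{c+1})$ of subsets of $\Z$ with $\sum_l|I_l|=m$, such that $I_1,\dots,I_c$ are nonempty and have minimum $0$. The sets $I_0$ and $I_{c+1}$ may be empty. For $a=(a^0,\dots,a^{c+1})\in\cA^{c+2}$ and $z=(z_{l,i})\in(\R^{d'})^m$ define
\[
T_\bI(a,t,z)=T(y,t),\qquad y^l_k=\sum_{i\in I_l}a^l_{k,i}z_{l,i}.
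\]
The limit measures are
\begin{equation}\label{nu}
\nu_{m,h}=\sum_{\bI\text{ of type }(m,h)}\big(\Pi_{c+2}\times\Leb|_{\Delta_c}\times\mu^{\otimes m}\big)\circ T_\bI^{-1}.
\end{equation}

It remains to specify the sets to be removed. Fix a closed cone $K\subset\R^{d'}$ such that the distance from $Z$ to $K$ is a.s.\ at most a constant $b_K$. The choice $K=\R^{d'}$ is always allowed. Let $\bC_{m,h}$ be the closure of the union of the sets $T_\bI(\supp\Pi_{c+2}\times\Delta_c\times K^m)$ over the patterns of type $(m,h)$. Thus $\bC_{0,0}=\{0\}$. If
\begin{equation}\label{full}
K=\supp\mu\cup\{0\},
\end{equation}
then $\bC_{m,h}$ is the support of $\nu_{m,h}$. For real noise, \eqref{full} can be arranged if $\mu$ charges both half-lines or if $Z$ is bounded on one side. For a set $\cM$ of types, let $\bC(\cM)$ be the closure of the union of the $\bC_{m,h}$ over all types that are not greater than or equal to any element of $\cM$.

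The expected number of noise variables with a visible effect at a distance of order $n$ is measured by
\[
\Lambda_n(\eta)=\sum_{i\in\Z}P\big(\|\bA_{k,i}\||Z_i|>\eta\gamma_n\text{ for some }1\le k\le n\text{ with }|k-i|>\eta n\big).
\]
By \eqref{potter},
\begin{equation}\label{lambda}
\Lambda_n(\eta)\le C_\eta\,np_n\sum_{|j|>\eta n}E\varphi(\|A_{0,j}\|).
\end{equation}

\begin{thm}\label{mt}
Let $\cM$ be a nonempty finite set of pairwise incomparable types other than $(0,0)$, and let $w_n>0$ satisfy $w_n^{m,h}/w_n\to\kappa_{m,h}<\infty$ for $(m,h)\in\cM$. Put $M=\max_{(m,h)\in\cM}\max(m,2h)$, and suppose that
\begin{itemize}
\item[(i)] $EV^M<\infty$;
\item[(ii)] $\Lambda_n(\eta)=o(w_n)$ for every $\eta>0$;
\item[(iii)] for every $(m,h)\in\cM$ with $h\ge1$, $\sum_{j\ge1}j^{h-1}\psi_M(j)<\infty$ or, more generally,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac{w_n^{m,h}}{w_n}\sum_{j=L}^nj^{h-1}\psi_M(j)=0;
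\]
\item[(iv)] \eqref{mix} holds if $\cM$ contains a type with $h\ge2$.
\end{itemize}
Then, for every $0\le q\le\infty$,
\begin{equation}\label{limit}
w_n^{-1}P(N_n^q\in\cdot\,)\to\sum_{(m,h)\in\cM}\kappa_{m,h}\,\nu_{m,h}\quad\text{in }\bM\big(\N\setminus\bC(\cM)\big),
\end{equation}
where terms with $\kappa_{m,h}=0$ are omitted. The same holds along subsequences.
\end{thm}

\begin{rem}\label{r:canon}
Each scale has a canonical choice of $\cM$. Let $w_n\to0$ be such that the limits $\kappa_{m,h}=\lim w_n^{m,h}/w_n\in[0,\infty]$ exist for all types and are not all infinite. Let $\cM$ be the finite set of minimal types with $\kappa_{m,h}<\infty$. Then $\bC(\cM)$ is generated by the types with $\kappa_{m,h}=\infty$. Under (i), \eqref{mix} and \eqref{full}, no smaller closed set can be removed: by \eqref{lower} below, $w_n^{-1}P(N_n\in G)\to\infty$ for every open set $G$ that meets $\bC(\cM)$.
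\end{rem}

\begin{exmp}[First order]
Let $\cM=\{(1,0)\}$ and $w_n=np_n$. Then $\bC(\cM)=\{0\}$, and
\[
\nu_{1,0}=E\Big[(\Leb\times\mu)\Big\{(t,z):\sum_{j\in\Z}\delta_{(t,\,A_{j,j}z,\,A_{j-1,j-1}z,\,\dots)}\in\cdot\,\Big\}\Big].
\]
Condition (i) is $EV<\infty$. It implies (ii) by \eqref{lambda}, and (iii), (iv) are void. We recover Theorem 4.1 of \citet{HS10}, for all thresholds \eqref{gamma} and also for $q=\infty$.
\end{exmp}

\begin{exmp}[Linear process]
Let $A_{k,j}=A_j$ be deterministic and decay faster than every power of $|j|$, as for ARMA processes. Then (i)--(iv) hold for every $\cM$ whenever $1/w_n$ grows at most polynomially. For a finite moving average no growth restriction is needed.
\end{exmp}

\begin{exmp}[Stochastic recurrence equation]
Let $X_k=Y_kX_{k-1}+Z_k$, with i.i.d.\ matrices $Y_k$ independent of the noise. Then $A_{k,j}=Y_k\cdots Y_{k-j+1}$ for $j\ge0$, and the coefficients are mixing. Suppose that $E\|Y_0\|^\beta<1$ for some $\beta>M\alpha$. For small $\vep$, the norm of $\|A_{0,j}\|$ in $L^{M(\alpha+\vep)}$ decays geometrically. By Minkowski's inequality, \eqref{col} and \eqref{lambda}, conditions (i)--(iv) hold whenever $\log(1/w_n)=o(n)$.
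\end{exmp}

\subsection*{Proof of Theorem \ref{mt}}
We first define the events that carry the limit. For a type $(m,h)$ and an integer $R>m+1$, let $\mathcal S_n^{m,h}(R)$ be the family of sets
\begin{equation}\label{S}
S=\bigcup_{l=0}^{c+1}(s_l+I_l),\qquad s_0=0,\quad s_{c+1}=n,
\end{equation}
where $\bI$ is a pattern of type $(m,h)$ with all $I_l\subset[-R,R]$, and the integers $s_l$ satisfy
\begin{equation}\label{gaps}
s_{l+1}-s_l\ge n/R,\qquad 0\le l\le c .
\end{equation}
For large $n$ such a set has $m$ elements and determines $\bI$ and $s$. Put
\[
E_n^{m,h}(R)=\Big\{\{i\in[-R,n+R]:|Z_i|>\gamma_n/R\}\in\mathcal S_n^{m,h}(R)\Big\}.
\]
Define $\nu_{m,h}^R$ by restricting \eqref{nu} to the same patterns, to $t_{l+1}-t_l\ge1/R$ for $0\le l\le c$ (with $t_0=0$, $t_{c+1}=1$), and to $|z_{l,i}|>1/R$. These measures are finite and increase to $\nu_{m,h}$ as $R\to\infty$.

Let $f:\N\to[0,1]$ be continuous and vanish within distance $r>0$ of $\bC(\cM)$. Different elements of $\cM$ have different values of $m$, so the corresponding events are disjoint for large $n$. Let $E_n(R)$ be their union, and put
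\begin{equation}\label{eR}
e(R)=\limsup_{n\to\infty}w_n^{-1}P\big(\{\db(N_n,\bC(\cM))>r\}\setminus E_n(R)\big).
\end{equation}
By Lemma \ref{l:local}, all limit points of $w_n^{-1}Ef(N_n)$ lie between
\[
\sum_{\cM}\kappa_{m,h}\nu^R_{m,h}(f)\qquad\text{and}\qquad\sum_{\cM}\kappa_{m,h}\nu^R_{m,h}(f)+e(R).
\]
By Lemma \ref{l:tight}, $e(R)\to0$. The limit points are therefore finite, and by monotone convergence they all equal $\sum_\cM\kappa_{m,h}\nu_{m,h}(f)$. This proves \eqref{limit}, including the finiteness of the limit away from $\bC(\cM)$. Lemma \ref{l:local} is applicable here because of Lemma \ref{l:small}, \eqref{gamma} and \eqref{col}.
\hfill$\square$

\begin{lem}\label{l:local}
Suppose that \eqref{x} converges a.s., that $\bA\in\cA$ a.s., and that $\gamma_n^{-1}\max_{1\le k\le n}|X_k|\to0$ in probability. Let $(m,h)$ be a type, and assume \eqref{mix} if $h\ge2$. Then, for bounded continuous $f$,
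\[
E\big[f(N_n);E_n^{m,h}(R)\big]/w_n^{m,h}\to\nu^R_{m,h}(f).
\]
Consequently, for every lower semicontinuous $g\ge0$ on $\N$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}Eg(N_n)/w_n^{m,h}\ge\nu_{m,h}(g).
\end{equation}
\end{lem}

\begin{proof}
For $S\in\mathcal S_n^{m,h}(R)$ let $B_S=\{|Z_i|>\gamma_n/R\text{ for all }i\in S\}$. Let $B_S'$ be the part of $B_S$ on which no other index in $[-R,n+R]$ has this property. The event $E_n^{m,h}(R)$ is the disjoint union of the $B'_S$. There are $O(n^c)$ sets $S$, so
\begin{equation}\label{extra}
\sum_SP(B_S\setminus B_S')=O(n^cp_n^m\cdot np_n)=o(w_n^{m,h}).
\end{equation}
It is thus enough to evaluate $\sum_SE[f(N_n);B_S]$, and we do so for each of the finitely many patterns $\bI$.

Choose $s$ uniformly subject to \eqref{gaps}, independently of everything else, and then condition on $B_S$. Under the resulting law, $s$, $\bA$ and the vectors $\zeta_{l,i}=Z_{s_l+i}/\gamma_n$, $i\in I_l$, are independent. The law of each $\zeta_{l,i}$ converges weakly to the normalized restriction of $\mu$ to $\{|z|>1/R\}$. By Lemma \ref{l:erg}, the law of $((\tau^{s_l}\bA)_l,s/n)$ converges to the product of $\Pi_{c+2}$ and the uniform law on $\{t:t_{l+1}-t_l\ge1/R,\ 0\le l\le c\}$. If $h\le1$, then $I_0$ or $I_{c+1}$ is empty, and we omit the corresponding array, so that \eqref{mix} is not needed. Since $T_\bI$ is continuous, it follows that
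\[
T(y,s/n),\qquad y^l_k=\sum_{i\in I_l}\bA_{s_l+k,s_l+i}\,\zeta_{l,i},
\]
converges in law to the normalized $\bI$-term of $\nu^R_{m,h}$.

We claim that $\db(N_n,T(y,s/n))\to0$ in probability. Fix $\eta>0$ and an integer $Q\ge1/\eta$, and let $W=\{1-Q,\dots,n\}$. For given $S$, the remainder $X_k^S=X_k-\sum_{i\in S}\bA_{k,i}Z_i$ is independent of $(Z_i)_{i\in S}$, so the conditioning does not change its law. Under the original law,
\[
\max_{k\in W}|X_k^S|\le\max_{k\in W}|X_k|+\sum_{i\in S}\bar A_{i,0}|Z_i|,
\]
and by stationarity this is $o(\gamma_n)$ in probability, uniformly in $S$. Also $\sup_{|k|>\sqrt n}|y_k^l|\to0$ in probability, because the columns are in $\mathbf c_0$ and the $\zeta_{l,i}$ are tight. Let $\hat y^l_k=y^l_{k-s_l}\one\{|k-s_l|\le\sqrt n\}$. Let $U_l$ be the interval with center $s_l$ and radius $\sqrt n+Q$, extended to a half-line for $l=0,c+1$. With probability tending to one the hypotheses of Lemma \ref{l:match} hold, and the distance is at most $2\eta$. This proves the claim.

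Hence $N_n$ has the same limit law as $T(y,s/n)$. The number of choices of $s$, multiplied by $P(B_S)=\bar F(\gamma_n/R)^m$ and divided by $w_n^{m,h}$, tends to the total mass of the $\bI$-term of $\nu^R_{m,h}$. This proves the first statement. The portmanteau theorem, followed by $R\to\infty$, gives \eqref{lower}.
\end{proof}

\begin{lem}\label{l:tight}
Under the hypotheses of Theorem \ref{mt}, for every $r>0$ the quantity $e(R)$ in \eqref{eR} tends to zero as $R\to\infty$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $6M\eta<\min(r,1)$, an integer $Q\ge1/\eta$, and $\delta\le\eta$ for which \eqref{small} holds. Constants may depend on these choices, and $n$ is large. Let $W=\{1-Q,\dots,n\}$ and
\[
F_i=\{k\in\Z:\|\bA_{k,i}\||Z_i|>\delta\gamma_n\},\qquad\ell_i=\max_{k\in F_i}|k-i|,
\]
with $\ell_i=-1$ if $F_i$ is empty. Call $i$ \emph{active} if $F_i$ meets $W$, and let $J$ be the set of active indices.

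\emph{Step 1: negligible events.} For every $0<\beta\le1$,
\begin{equation}\label{far}
P(\ell_i>\beta n\text{ for some }i\in J)\le6\Lambda_n(\min(\beta,\delta))=o(w_n).
\end{equation}
Indeed, $W$ is covered by two blocks of length $n$, so the active indices at distance greater than $\beta n$ from $W$ contribute at most $2\Lambda_n(\min(\beta,\delta))$. All other active indices lie in $(-2n,2n]$, which consists of four blocks. For one block,
\[
\sum_{i=1}^nP(\ell_i>\beta n)\le\sum_{v\in\Z}\sum_{i=1}^nP\big(|k-i|>\beta n\text{ for some }k\in F_i\cap(vn,vn+n]\big).
\]
Shifting the $v$th term by $-vn$ shows that this is at most $\Lambda_n(\min(\beta,\delta))$. This proves \eqref{far}.

Let $\Omega_n$ be the event on which $\ell_i\le\eta n$ and $b_K\bar A_{i,0}\le\eta\gamma_n$ for all $i\in J$, and
\begin{equation}\label{approx}
\Big|X_k-\sum_{i\in J}\bA_{k,i}Z_i\one\{k\in F_i\}\Big|\le\eta\gamma_n,\qquad k\in W.
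\end{equation}
The first requirement implies that $J\subset(-2n,2n]$. By \eqref{potter} and \eqref{col}, $P(b_K\bar A_{i,0}>\eta\gamma_n)=o(p_n^M)$. With \eqref{far} and \eqref{small} we obtain $P(\Omega_n^c)=o(w_n)+o(np_n^M)$. For $(m,h)\in\cM$ we have $np_n^M\le w_n^{m,h}$: this is clear if $h<m$, and if $h=m$ it follows from $M\ge m+1$ and \eqref{gamma}. Thus $P(\Omega_n^c)=o(w_n)$. From now on we work on $\Omega_n$.

\emph{Step 2: the type of the active set.} For $i\in J$ let $D_i$ be the real interval $[i-\ell_i-Q,i+\ell_i+Q]$. Its length is at most $3\eta n$. Add a vertex $\partial$ with $D_\partial=(-\infty,0]\cup[n,\infty)$, and join two vertices of $J\cup\{\partial\}$ when their sets intersect. Let $m_J=|J|$, and let $h_J$ be the number of edges in a spanning forest of this graph. There are $c_J=m_J-h_J$ components that do not contain $\partial$.

Suppose that $(m_J,h_J)$ is not greater than or equal to any element of $\cM$. We show that then $\db(N_n,\bC(\cM))<r$ a.s. For $(m,h)\in\cM$, either $h_J<h$ or $h_J\le m_J<m$. Hence $h_J<M$, and each component has at most $M$ vertices. As $3M\eta<1$, the union of the sets $D_i$ and $D_\partial$ consists of two disjoint half-lines $U_0$, $U_{c_J+1}$ and of disjoint intervals $U_1,\dots,U_{c_J}$ between them, listed from left to right. Each $U_l\cap[0,n]$ has length at most $3M\eta n$.

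Let $J_l=J\cap U_l$. Put $s_0=0$, $s_{c_J+1}=n$, and $s_l=\min J_l$ otherwise. Choose $z_i\in K$ with $|z_i-Z_i/\gamma_n|\le b_K/\gamma_n$, and define
\[
y^l_{k-s_l}=\sum_{i\in J_l}\bA_{k,i}z_i,\qquad\hat y^l_k=\gamma_n^{-1}\sum_{i\in J_l}\bA_{k,i}Z_i\one\{k\in F_i\}.
\]
These differ by at most $M(\eta+\delta)\le2M\eta$. By \eqref{approx} and Lemma \ref{l:match}, with $3M\eta$ in place of $\eta$, we have $\db(N_n,T(y,s/n))\le6M\eta<r$. The sets $J_l-s_l$ form a pattern of type $(m_J,h_J)$. By Lemma \ref{l:erg}, $T(y,s/n)\in\bC_{m_J,h_J}\subset\bC(\cM)$ a.s., as required.

\emph{Step 3: counting.} If $\db(N_n,\bC(\cM))>r$, there is therefore $(m,h)\in\cM$ with $m_J\ge m$ and $h_J\ge h$. We treat each $(m,h)$ separately. Select $h$ edges of the spanning forest. Let $S$ be the set of their endpoints other than $\partial$, completed to $m$ elements by other active indices if it has fewer. Then $m\le|S|\le M$, and $S\cup\{\partial\}$ carries a forest with $h$ edges.

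Put $\ell(S)=\max_{i\in S}\ell_i$. If $\ell(S)\le L$, then neighbors $i,i'$ in this forest satisfy $|i-i'|\le2(L+Q)$. Moreover, a neighbor of $\partial$, being active, is within $L+Q$ of $0$ or $n$. Call a subset of $(-2n,2n]$ \emph{$L$-linked} if, together with $\partial$, it carries a forest with $h$ edges that satisfies these two distance constraints. For a set of size $m'\le M$, such a forest has $m'-h$ trees that do not contain $\partial$. Placing their roots first, we see that for $L\ge1$ there are at most $Cn^{m'-h}L^h$ such sets.

For a fixed set $S$ of size $m'\le M$, conditioning on $\bA$ and using \eqref{potter} and H\"older's inequality gives
\begin{equation}\label{holder}
P\big(F_i\ne\emptyset\text{ for all }i\in S,\ \ell(S)\ge j\big)\le Cp_n^{m'}\psi_M(j),\qquad j\ge0 .
\end{equation}
Let $L\ge2$ be a power of two. If $h\ge1$, we split the case $\ell(S)\ge L$ according to $2^v\le\ell(S)<2^{v+1}$. Since $\psi_M$ is nonincreasing, its probability is at most
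\begin{equation}\label{dyadic}
C\sum_{m'=m}^M\ \sum_{L\le2^v\le n}n^{m'-h}2^{vh}p_n^{m'}\psi_M(2^v)\le Cw_n^{m,h}\sum_{j=L/2}^nj^{h-1}\psi_M(j).
\end{equation}
Outside this case $S$ is $L$-linked. If $h=0$, then $S$ is always $L$-linked and \eqref{dyadic} is not needed.

By \eqref{holder}, the $L$-linked sets with more than $m$ elements contribute $O(np_nw_n^{m,h})=o(w_n)$. An $L$-linked set with $m$ elements has the form \eqref{S}, where $s_1<\dots<s_c$ are the minima of the trees not containing $\partial$, and all $I_l$ lie within distance $2M(L+Q)$ of the origin. Let $R>2M(L+Q)$. Outside the event in \eqref{far} with $\beta=1/R$, all active indices lie in $[-Q-n/R,n+n/R]$. At most $Cn^c/R$ vectors $s$ in this range violate \eqref{gaps}. By \eqref{holder}, they contribute at most $C_Lw_n^{m,h}/R$.

In the remaining case $S\in\mathcal S_n^{m,h}(R)$. If $B_S$ fails, some active $i\in S$ has $|Z_i|\le\gamma_n/R$, and hence $\bar A_{i,0}>\delta R$. As in \eqref{holder}, this contributes at most $C_Lw_n^{m,h}\epsilon_R$, where
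\[
\epsilon_R=\big(E[\varphi(\bar A_{0,0})^M;\bar A_{0,0}>\delta R]\big)^{1/M}\to0\quad\text{as }R\to\infty .
\]
If $B_S$ occurs, then so does $E_n^{m,h}(R)$, apart from the event estimated in \eqref{extra}.

By (iii), the bound \eqref{dyadic}, divided by $w_n$, has an upper limit $\epsilon'_L$ that tends to zero as $L\to\infty$. Summing over $\cM$, we obtain $e(R)\le\sum_{\cM}\epsilon_L'+C_L(R^{-1}+\epsilon_R)$, where $\epsilon_L'=0$ for $h=0$. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\subsection{The first order}
At first order the moment conditions can be replaced by an exact criterion. It involves only the sample maximum $X_n^*=\max_{1\le k\le n}|X_k|$. Put
\[
\theta=E\mu\{z:\sup_j|A_{j,j}z|>1\},\qquad\theta_1=\sum_jE\mu\{z:|A_{0,j}z|>1\}.
\]
Since $\nu_{1,0}\{\db(\cdot,0)>r\}=\theta r^{-\alpha}$, the measure $\nu_{1,0}$ belongs to $\bM(\N\setminus\{0\})$ exactly when $\theta<\infty$.

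\begin{thm}\label{t:first}
Suppose that \eqref{x} converges a.s., that $\bA\in\cA$ a.s., and that $\theta<\infty$. Let $0\le q\le\infty$. Then $(np_n)^{-1}P(N_n^q\in\cdot\,)\to\nu_{1,0}$ in $\bM(\N\setminus\{0\})$ if and only if
\begin{equation}\label{max}
\limsup_{n\to\infty}\frac{P(X_n^*>r\gamma_n)}{np_n}\le\theta r^{-\alpha}\quad\text{for all }r>0 .
\end{equation}
Condition \eqref{max} holds for all thresholds \eqref{gamma} if
\begin{equation}\label{marg}
\limsup_{u\to\infty}P(|X_0|>u)/\bar F(u)\le\theta_1<\infty .
\end{equation}
\end{thm}

\begin{proof}
Necessity follows from the portmanteau bound for the closed set $\{\db(\cdot,0)\ge r\}$.

Assume \eqref{max}. Then $X_n^*/\gamma_n\to0$ in probability, so \eqref{lower} is available. If $\db(N_n,0)>r$, then $|X_k|>r\gamma_n$ for some $1-Q\le k\le n$, where $Q=\lceil1/r\rceil$. By stationarity, the increments
\[
P(X^*_{k+1}>u)-P(X^*_k>u)=P(|X_0|>u,\ X_k^*\le u)
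\]
are nonincreasing in $k\ge0$, where $X_0^*=0$. Hence $P(\db(N_n,0)>r)\le(1+Q/n)P(X_n^*>r\gamma_n)$. Let $f:\N\to[0,1]$ be continuous and vanish on $\{\db(\cdot,0)\le r\}$. Apply \eqref{lower} to $f$ and to $\one\{\db(\cdot,0)>r\}-f$. By \eqref{max} the sum of these two functions satisfies the matching upper bound. Therefore $Ef(N_n)/(np_n)\to\nu_{1,0}(f)$.

Now assume \eqref{marg}. Again $X_n^*/\gamma_n\to0$ in probability. Let $g(\xi)$ be the number of points of $\xi$ with $|x_0|>r$. Then $(g-1)^+$ is lower semicontinuous, $\nu_{1,0}((g-1)^+)=(\theta_1-\theta)r^{-\alpha}$, and
\[
P(X_n^*>r\gamma_n)=nP(|X_0|>r\gamma_n)-E(g(N_n)-1)^+ .
\]
Thus \eqref{marg} and \eqref{lower} give \eqref{max}.
\end{proof}

\subsection{The order of the moment}
For no type can the exponent $M=\max(m,2h)$ be lowered. Let $X_k=YZ_k$ be real, where $Y>0$ is a single random variable. Take $q=1$, $\cM=\{(m,h)\}$ and $w_n=w_n^{m,h}$. Conditions (ii)--(iv) hold, and (i) holds if $EY^\beta<\infty$ for some $\beta>M\alpha$. We show that \eqref{limit} fails for some thresholds \eqref{gamma} if $EY^{M\alpha}=\infty$.

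Fix $M-h$ disjoint closed intervals of positive length in $(0,1)$. Let $G$ be the set of measures that have a point with $|x_0|>1$ in each interval, where in the first $h$ intervals this point also satisfies $|x_1|>1$. A configuration $T_\bI(a,t,z)$ close to $G$, with $a\in\supp\Pi_{c+2}$, has at least $M-h$ complete clusters, of which $h$ contain at least two jumps. Its type is at least $(M,h)$. Hence $G$ is at positive distance from $\bC(\cM)$. By independence,
\[
P(N_n\in G\mid Y)\sim\lambda\, n^{M-h}p_n^MY^{M\alpha},
\]
where $\lambda$ is the product of the lengths of the intervals. If $M=m$, Fatou's lemma gives $P(N_n\in G)/w_n\to\infty$. If $M=2h$, the last display remains true when $np_n$ has any finite positive limit, and it then gives $n^hP(N_n\in G)\to\infty$. By a diagonal argument the same divergence holds for some thresholds with $np_n\to0$. As $w_n=o(n^{-h})$, again $P(N_n\in G)/w_n\to\infty$.

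\subsection{Monotone moving averages}
If the coefficients decay like a power, the sequence of limit theorems ends at a finite order. Theorem \ref{mt} reaches exactly that order.

\begin{thm}\label{t:mono}
Let $X_k=\sum_{j\ge0}A_jZ_{k-j}$ be real, with constants $A_0\ge A_1\ge\dots\ge0$ and $V<\infty$. Let $p_n=n^{-\rho+o(1)}$ and $w_n=n^{-\sigma+o(1)}$, where $\rho>1$ and $\sigma>0$, and let $w_n$ and $\cM$ be as in Remark \ref{r:canon}. Then \eqref{limit} holds if and only if
\begin{equation}\label{sigma}
\Sigma_n(\eta):=\sum_{j>\eta n}P(A_j|Z|>\gamma_n)=o(w_n)\quad\text{for all }\eta>0 .
\end{equation}
In particular, if $A_j=j^{-\beta+o(1)}$ with $\beta>\max(1/\alpha,1/2)$, then \eqref{limit} holds for $\sigma<\alpha\beta+\rho-1$ and fails for $\sigma>\alpha\beta+\rho-1$.
\end{thm}

\begin{proof}
Assume \eqref{sigma}. Conditions (i) and (iv) are trivial. With $j_0=\lfloor\eta n\rfloor+1$, monotonicity and regular variation give
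\[
\Lambda_n(\eta)\le nP(A_{j_0}|Z|>\eta\gamma_n)+\sum_{j>j_0}P(A_j|Z|>\eta\gamma_n)\le C_\eta\Sigma_n(\eta/2),
\]
so (ii) holds. Also $nP(A_n|Z|>\gamma_n)\le2\Sigma_n(1/2)=o(w_n)$. By Potter's lower bound, $A_n^\alpha\le n^{-b+o(1)}$ with $b=\sigma-\rho+1$. Given $\iota>0$, we can therefore choose $\vep$ so small that $\psi_M(j)=\varphi(A_j)\le Cj^{-b+\iota}$.

Let $(m,h)\in\cM$ with $h\ge1$, and let $\iota$ be small. The series in (iii) converges if $h<b$. It also converges if $m=1$, because $V<\infty$. In the remaining case $m\ge2$ and $h\ge b$, and then
\[
\frac{w_n^{m,h}}{w_n}\sum_{j=1}^nj^{h-1}\psi_M(j)\le n^{-(\rho-1)(m-1)+\iota+o(1)}\to0 .
\]
Thus (iii) holds, and Theorem \ref{mt} gives \eqref{limit}.

Conversely, assume \eqref{limit} and call the limit $\nu$. Let $0<\eta<1$. The events $H_j=\{A_j|Z_{n-j}|>\gamma_n\}$, $j>\eta n$, are independent, and their probabilities sum to $\Sigma_n(\eta)=O(p_n)$. The event
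\[
H_j'=\Big\{\max_{1\le k\le n}|X_k-\bA_{k,n-j}Z_{n-j}|<\gamma_n/2\Big\}
\]
is independent of $H_j$, and its probability tends to one uniformly in $j$. By Bonferroni's inequality, $H=\bigcup_j(H_j\cap H_j')$ has probability at least $(1-o(1))\Sigma_n(\eta)$. On $H$, monotonicity gives $|X_k|>\gamma_n/2$ for all $(1-\eta)n\le k\le n$.

Since $\rho>1$, only finitely many types generate $\bC(\cM)$, and their configurations have a bounded number of distinct time coordinates. Hence there is $r>0$ such that $\db(N_n,\bC(\cM))\ge r$ on $H$, for large $n$. Let $G_L$ be the set of $\xi$ with $\db(\xi,\bC(\cM))\ge r$ that have at least $L$ points of size at least $1/2$. These sets are closed, have finite $\nu$-measure, and decrease to the empty set. For large $n$ we have $H\subset\{N_n\in G_L\}$. So $\limsup_n\Sigma_n(\eta)/w_n\le\nu(G_L)$ for every $L$, which proves \eqref{sigma}.

For the last statement, Potter's bounds give $\Sigma_n(\eta)=n^{1-\alpha\beta-\rho+o(1)}$.
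\end{proof}

\section{Applications}\label{sec:app}

\subsection{Order statistics}
We first confirm the discussion in Section \ref{sec:why}. Let $X_{i:n}$ be the $i$th largest of $X_1,\dots,X_n$.

\begin{cor}
Let $(X_k)$ be given by \eqref{ma3}, with $Z$ bounded below, and let $1<b<2$. For all thresholds \eqref{gamma},
\[
P(X_{3:n}>\gamma_n,\ X_{1:n}\le b\gamma_n)\sim(1-b^{-\alpha})^2\,np_n^2+\tfrac16(1-b^{-\alpha})^3\,n^3p_n^3 .
\]
\end{cor}

\begin{proof}
Take $q=0$, $K=[0,\infty)$, $\cM=\{(2,1),(3,0)\}$ and $w_n=np_n^2+n^3p_n^3$. Passing to subsequences, we may assume that $\kappa_{2,1}$ and $\kappa_{3,0}$ exist. Let $B$ be the set of measures with at least three points above $1$ and none above $b$.

The set $\bC(\cM)$ is generated by the types $(0,0)$, $(1,0)$, $(1,1)$ and $(2,0)$. Their configurations have at most two clusters, each caused by a single jump. If such a cluster, complete or truncated, has two points above $1-r$, then it has a point above $2-2r$. Hence $B$ is at positive distance from $\bC(\cM)$. A measure in the boundary of $B$ has a point at level $1$ or $b$, so this boundary is null for $\nu_{2,1}$ and $\nu_{3,0}$.

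Three separate jumps give a measure in $B$ exactly when they all lie in $(1,b]$. Thus $\nu_{3,0}(B)=(1-b^{-\alpha})^3/6$. Among the patterns of type $(2,1)$, only $I_1=\{0,1\}$ and $I_1=\{0,2\}$ give overlapping responses. The first gives the values $z/2$, $z+z'/2$, $z/2+z'$, $z'/2$. If none of them exceeds $b$, at most two exceed $1$. The second gives a measure in $B$ exactly when $z,z'\in(1,b]$. Thus $\nu_{2,1}(B)=(1-b^{-\alpha})^2$, and Theorem \ref{mt} completes the proof.
\end{proof}

\subsection{Logarithmic asymptotics}
On the logarithmic scale all orders combine into one statement. We write $B^\circ$ for the interior of $B$ and $B^r$ for its open $r$-neighborhood.

\begin{cor}
Suppose that $V$ has moments of all orders, that $E\varphi(\|A_{0,j}\|)$ decays faster than every power of $|j|$, and that \eqref{mix} and \eqref{full} hold. Let $p_n=n^{-\rho+o(1)}$ with $\rho\ge1$, and put
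\[
\mathsf I(\xi)=\inf\{(\rho-1)m+h:\xi\in\bC_{m,h}\}.
\]
Then, for every Borel set $B\subset\N$,
\[
-\inf_{B^\circ}\mathsf I\le\liminf_{n\to\infty}\frac{\log P(N_n\in B)}{\log n}\le\limsup_{n\to\infty}\frac{\log P(N_n\in B)}{\log n}\le-\lim_{r\downarrow0}\inf_{B^r}\mathsf I .
\]
\end{cor}

\begin{proof}
If $B^\circ$ meets $\bC_{m,h}$, then $\nu_{m,h}(B^\circ)>0$, and \eqref{lower} gives the lower bound. For the upper bound let $0<\sigma<\inf_{B^r}\mathsf I$ and $w_n=n^{-\sigma}$. Let $\cM$ be the set of minimal types with $(\rho-1)m+h>\sigma$. Then $\kappa_{m,h}=0$ on $\cM$, and $B$ is at distance at least $r$ from $\bC(\cM)$. Condition (ii) follows from \eqref{lambda}. Condition (iii) follows from \eqref{col} and the Cauchy--Schwarz bound $\psi_M(j)^{2M}\le\psi_1(j)\psi_{2M-1}(0)^{2M-1}$. Theorem \ref{mt} gives $P(N_n\in B)=o(n^{-\sigma})$.
\end{proof}

\subsection{Hidden regular variation of the sequence}
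When the window does not grow, the same argument needs only the moment condition. Give $(\R^d)^\Z$ the metric $\sum_k2^{-|k|-1}\min(1,|x_k-x'_k|)$. Let $\mathbf K_m$ be the closure of the set of sequences $(\sum_{i\in I}a_{k,i}z_i)_{k\in\Z}$ with $a\in\supp\Pi_1$, $|I|\le m$ and $z_i\in K$.

\begin{thm}\label{t:hrv}
Let $m\ge1$ and $EV^m<\infty$. Then, as $u\to\infty$,
\[
\frac{P(u^{-1}(X_k)_{k\in\Z}\in\cdot\,)}{\bar F(u)^m}\to\sum_{I\subset\Z,\,|I|=m}E\,\mu^{\otimes m}\Big\{z:\Big(\sum_{i\in I}\bA_{k,i}z_i\Big)_{k\in\Z}\in\cdot\,\Big\}
\]
in $\bM((\R^d)^\Z\setminus\mathbf K_{m-1})$.
\end{thm}

\begin{proof}
Let $f$ be continuous, with values in $[0,1]$, and vanish within distance $r$ of $\mathbf K_{m-1}$. Choose $\eta<r/(2m)$, a finite set $W$ with $\sum_{k\notin W}2^{-|k|-1}\le\eta$, and $\delta\le\eta$ for which \eqref{small} holds with $M=m$. Put $b_i=\max_{k\in W}\|\bA_{k,i}\|$ and $Y=\sum_i\varphi(b_i)$, so that $EY^m<\infty$. Call $i$ active if $b_i|Z_i|>\delta u$.

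Outside an event of probability $o(\bar F(u)^m)$, we have \eqref{approx}, with $u$ for $\gamma_n$, and $b_K\sup_ib_i\le\eta u$. If, in addition, fewer than $m$ indices are active, then $u^{-1}X$ is within $2\eta+(m-1)(\delta+\eta)<r$ of $\mathbf K_{m-1}$, and $f(u^{-1}X)=0$. By \eqref{potter}, the probability that there are $m$ active indices, one of which has $|i|>R$ or $|Z_i|\le u/R$, is at most
\[
C\bar F(u)^m\,E\Big[Y^{m-1}\sum_i\varphi(b_i)\one\{|i|>R\text{ or }b_i>\delta R\}\Big].
\]
The expectation tends to zero as $R\to\infty$.

There remain the events $\{|Z_i|>u/R\text{ for all }i\in I\}$, for $I\subset[-R,R]$ with $|I|=m$. Their pairwise intersections have probability $o(\bar F(u)^m)$. Given one of them, the vectors $u^{-1}Z_i$, $i\in I$, converge in law by \eqref{rv}. The rest of the series is independent of them, and tends to zero after division by $u$. These events thus give the asserted limit, restricted to $I\subset[-R,R]$ and $|z_i|>1/R$. Let $R\to\infty$, as in the proof of Theorem \ref{mt}.
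\end{proof}

\citet{RR14} consider nonnegative noise and nonnegative constant coefficients with $\sum_jA_j^\beta<\infty$ for some $\beta<\min(\alpha,1)$. Then $V<\infty$ and one can take $K=[0,\infty)$. If $\alpha>1$, centering the noise shifts all $X_k$ by one constant, which does not affect the limit. Theorem \ref{t:hrv} therefore extends their hidden regular variation from finite to infinite order, with the removed cones replaced by their closures.

\appendix
\section{Framework}

The first lemma is deterministic. Its bound does not depend on the number of clusters, which is what allows infinitely many types to be removed in Theorem \ref{mt}.

\begin{lem}\label{l:match}
Let $\eta>0$ and let $Q\ge1/\eta$ be an integer. Let $U_0,\dots,U_{c+1}$ be disjoint real intervals, listed from left to right, with $U_0\supset(-\infty,0]$ and $U_{c+1}\supset[n,\infty)$, such that each $U_l\cap[0,n]$ has length at most $\eta n$. Let $s_l\in U_l$ be integers with $s_0=0$ and $s_{c+1}=n$. Suppose that $y^l,\hat y^l\in\mathbf c_0$ satisfy
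\begin{itemize}
\item[(a)] $|y^l_{k-s_l}-\hat y^l_k|\le\eta$ for all $k$;
\item[(b)] $\hat y_k^l=0$ unless $[k-Q,k+Q]\subset U_l$;
\item[(c)] $|\gamma_n^{-1}X_k-\sum_l\hat y^l_k|\le\eta$ for $1-Q\le k\le n$.
\end{itemize}
Then $\db(N_n,T(y,s/n))\le2\eta$, where $s/n=(s_1/n,\dots,s_c/n)$.
\end{lem}

\begin{proof}
Coordinates of a mark beyond the $Q$th contribute at most $\eta$ to $|\cdot|_*$. By (b), if $k\notin U_l$, then $\hat y^l$ vanishes on $\{k-Q,\dots,k\}$. For $k\in U_l\cap\{1,\dots,n\}$, match the $k$th point of $N_n$ with the point of $T(y,s/n)$ that has mark $y^l_{[k-s_l]}$. Their times differ by at most $\eta$, and by (a) and (c) their marks differ by at most $2\eta$. If one of the two marks is zero, leave the other point unmatched.

The other points of $N_n$ have $k\notin\bigcup_lU_l$, and their size is at most $\eta$ by (c). The other points of $T(y,s/n)$ have marks $y^l_{[k-s_l]}$ with $k\notin U_l$, and their size is at most $\eta$ by (a).
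\end{proof}

\begin{lem}\label{l:erg}
Let $\bA\in\cA$ a.s.
\begin{itemize}
\item[(a)] With probability one, $(\tau^{s_1}\bA,\dots,\tau^{s_r}\bA)\in\supp\Pi_r$ for all $r\ge1$ and all $s\in\Z^r$.
\item[(b)] Let $s_1,\dots,s_c$ be independent, uniform on $\{1,\dots,n\}$, and independent of $\bA$. Under \eqref{mix}, the law of
\[
\big(\bA,\tau^{s_1}\bA,\dots,\tau^{s_c}\bA,\tau^n\bA,\ s/n\big)
\]
converges weakly to $\Pi_{c+2}\times\Leb|_{[0,1]^c}$. If the first or the last array is omitted, the corresponding statement holds without \eqref{mix}.
\end{itemize}
\end{lem}

\begin{proof}
(a) The complement of $\supp\Pi_r$ is a countable union of open boxes $O_1\times\dots\times O_r$ with $\prod_lP(\bA\in O_l\mid\cI)=0$ a.s. On the event $\{\tau^{s_l}\bA\in O_l\}$ we have $P(\bA\in O_l\mid\cI)=P(\tau^{s_l}\bA\in O_l\mid\cI)>0$ a.s. Hence, for each $s$, the vector falls in such a box with probability zero.

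(b) Let $g_0,\dots,g_{c+1}$ be indicators of Borel subsets of $\cA$, and let $G_1,\dots,G_c$ be intervals in $[0,1]$. By the ergodic theorem,
\[
\frac1n\sum_{1\le k\le n:\,k/n\in G_l}g_l(\tau^k\bA)\to\Leb(G_l)\,E(g_l(\bA)\mid\cI)\quad\text{a.s.}
\]
The probability of the corresponding rectangle is therefore
\[
\prod_{l=1}^c\Leb(G_l)\cdot E\Big[g_0(\bA)\,g_{c+1}(\tau^n\bA)\prod_{l=1}^cE(g_l(\bA)\mid\cI)\Big]+o(1).
\]
By \eqref{mix}, the expectation tends to $E\prod_{l=0}^{c+1}E(g_l(\bA)\mid\cI)$. If $g_0=1$ or $g_{c+1}=1$, it is equal to this value by invariance. The rectangles form a $\pi$-system, and every open set is a countable union of them. Weak convergence follows from Theorem 2.2 of \citet{B99}.
\end{proof}

\end{document}
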